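# Syzygies and minimal sections of scrolls and fibrations over curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^n$ be a linearly normal scroll of dimension $r\ge 2$ over a curve $C$ of genus $g\ge1$, and let $\delta$ be the least degree of a section. For $\delta\ge5g$, we show that $X$ has property $N_p$ if and only if $\delta\ge 2g+1+p$; equivalently, if and only if Hitching's secant locus $Q^{p+1}_{p+2}$ is empty. For $\delta\ge 5g+3$, the linear strand of the resolution has length $n-r\cdot\operatorname{gon}(C)$. This determines every zero of the Betti table. The same formulas hold for all irrational ruled surfaces and for quadric fibrations, once the polarisation is twisted by a line bundle of large degree on $C$.

The main step applies to any fibration whose general fibre is cut out by quadrics. In an explicit range, there is a nonzero $p$th syzygy of weight two which is locally trivial over $C$ exactly when there is a section of degree at most $2g+p$. We also show that the first nonlinear Betti number of a scroll of large degree counts its minimal sections, when these form a finite reduced scheme.

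## 1. Introduction

The aim of this article is to determine the shape of the minimal free resolution of a scroll over a curve, and to show that syzygies detect sections of low degree in a fibration.

Let $C$ be a smooth complex projective curve of genus $g\ge1$. For a variety $X\subset \mathbb P^n$ embedded by a complete linear system $|\mathcal L|$, let $K_{p,q}=K_{p,q}(X,\mathcal L)$ be the space of $p$th syzygies of weight $q$ of the section ring. *Property $N_p$* means that $K_{i,q}=0$ for $i\le p$ and $q\ge2$. Thus $N_0$ is projective normality, and $N_1$ adds that the ideal is generated by quadrics.

When $X=C$ and $\mathcal L$ has large degree $\delta$, there are no syzygies of weight at least three, and
$$K_{p,2}\ne0\iff\delta-2g\le p\le n-1,\qquad K_{p,1}\neq0\iff 1\le p\le n-\operatorname{gon}(C).\tag{1.1}$$
The first statement is due to Green and Lazarsfeld [Gre], [GL88]. It says that $N_p$ fails exactly when there is a $(p+2)$-secant $p$-plane. The second is the gonality conjecture of [GL86], proven by Ein and Lazarsfeld [EL] and made optimally effective by Niu and J. Park [NP].

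For projective bundles $\pi\colon X\to C$, sufficient conditions for $N_p$ were given by Butler [But], Gallego and Purnaprajna [GP] and E. Park [Par1], [Par2]. For example, for scrolls and geometrically ruled surfaces with $g\geq 2$, it suffices that the minimal slope of $\pi_*\mathcal L$ be at least $3g-1+p$. The problem of finding the largest $p$ is raised in [Par1]. Exact answers are given in [Par2] for certain ruled surfaces: for $g=1$ when the invariant $e$ is nonnegative or $X$ is a scroll, and for $e\ge g-1$ when the fibres have degree at least $p+3$. For a stable bundle, however, the slope does not determine the least degree of a section, and so does not determine the secant planes.

These secant planes were studied by Hitching [Hit]. He defined secant loci $Q^{e-f}_e$ in Quot schemes, and showed that emptiness of $Q^{e-1}_e$ is governed by the Segre invariant $s_1$. Addressing a question of Lange, he deduced a criterion for very ampleness. We will see that in large degree these loci are the only obstruction to $N_p$.

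We now outline the results. Let $\pi\colon X\to C$ be a fibration, let $r$ be the rank of $\pi_*\mathcal L$, and let $\delta$ be the least degree of a section of $\pi$. The higher-dimensional form of (1.1) is that $K_{p,q}=0$ for $q\ge3$, and
$$K_{p,2}\ne0\iff\delta-2g\le p\le n-1,\qquad K_{p,1}\neq0\iff 1\le p\le n-r\cdot\operatorname{gon}(C).\tag{1.2}$$
In Theorems 5.2 and 6.1 we prove (1.2) for **every scroll with $\delta\ge5g+3$**, of any dimension and over any curve of positive genus. We also prove it for every smooth surface fibred in rational curves over $C$ and for every quadric fibration, after twisting $\mathcal L$ by a line bundle of large degree on $C$. On a geometrically ruled surface with any invariant $e$, for instance, a line bundle of class $aC_0+bf$ with $a\geq 1$ and $b\ge a|e|+5g$ has property $N_p$ if and only if $b-ae\ge2g+1+p$. The second half of (1.2) holds in large degree for arbitrary fibres.

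The first half is a special case of our main result, Theorem 4.1. Suppose only that the general fibre is cut out by quadrics, as can always be arranged by passing to a power of $\mathcal L$. In an explicit range of $p$, the group $K_{p,2}$ contains a nonzero class which is locally trivial over $C$ if and only if $\delta\le2g+p$. In other words, syzygies compute the least height of a rational point of the generic fibre.

The proof occupies §§2–4. In §2, locally trivial syzygies are shown to be dual to certain alternating forms on $H^0(X,\mathcal L)$. In §3 we expand such a form along several fibres. The leading term is a symmetric tensor on a product of copies of $C$, and a Fourier–Mukai argument extracts a section of the ambient scroll from it. In §4 we show that this section can be found inside $X$. The applications follow in §§5–6. In §7 we compute $K_{\delta-2g,2}$ for scrolls with finitely many minimal sections.

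Our use of kernel bundles follows [But] and [Par1]. The idea of studying syzygies on symmetric products comes from [Voi] and [EL], and our use of the Fourier–Mukai transform is in the spirit of [Hac].

### Further questions

Some lower bound on the degree is necessary (Example 5.5), but we do not know the best one. For ruled surfaces with $e<0$ and $a$ large compared with $b$, multisections also obstruct $N_p$, as is seen for $g=1$ in [GP]. Our results do not cover that range. It would also be interesting to find the higher Segre invariants in the resolution.

## 2. Koszul cohomology of fibrations

In this section we fix notation, describe locally trivial syzygies by alternating forms, and construct such forms from sections.

### 2.1. Fibrations and their invariants

For a vector bundle $E$ over $C$, let $\mu^-(E)$ and $\mu^+(E)$ be the least and greatest Harder–Narasimhan slopes. These are additive on tensor products. Let $\delta(E)\ge\mu^-(E)$ be the least degree of a line bundle quotient. By Serre duality,
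$$H^1(E(-D))=0\quad\text{if }\deg D\le\delta(E)-2g+1.\tag{2.1}$$
If $E$ is globally generated, let $M_E$ be the kernel of $H^0(E)\otimes\mathcal O_C\to E$. We will use Butler's bound [But, §1]:
$$\mu^-(M_E)\ \ge\ -\frac{\mu^-(E)}{\mu^-(E)-g}\ \ge\ -2\qquad\text{if }\mu^-(E)\ge2g.\tag{2.2}$$

A *polarised fibration* consists of an integral projective variety $X$ of dimension at least two, a map $\pi\colon X\to C$ with $\pi_*\mathcal O_X=\mathcal O_C$, and a $\pi$-very ample line bundle $\mathcal L$. We write
$$R_q=\pi_*\mathcal L^q,\qquad E=R_1,\qquad r=\operatorname{rk}E,\qquad V=H^0(E),\qquad \dim V=n+1,$$
and $V(-D)=H^0(E(-D))$ and $M=M_E$. The variety $X$ lies in the bundle $\mathbb PE^*$ of lines in $E^*$. It is a *scroll* if it equals $\mathbb PE^*$. Let $\delta$ be the least $\mathcal L$-degree of a section of $\pi$, or $\infty$ if there is none. Then $\delta\ge\delta(E)$, with equality for scrolls.

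For $t\ge1$, let $T_t$ be the homology of the Koszul complex
$$\wedge^{t+1}E\to\wedge^tE\otimes E\to\wedge^{t-1}E\otimes R_2 .$$
It is locally free, since the first map is the inclusion of a subbundle. The bundle $I:=T_1\subset\operatorname{Sym}^2E$ consists of the quadrics containing the fibres. For a scroll, every $T_t$ is zero.

**Definition 2.1.** If $X$ is a scroll, set $\mu:=\delta$. Otherwise, set
$$\mu:=\min\Big\{\mu^-(E),\ \tfrac{1}{t+1}\mu^-(T_t)\ :\ T_t\neq0\Big\}.$$
Let $\rho$ be the Castelnuovo–Mumford regularity of $\operatorname{Sym}(E_x)/(I_x)$ for general $x\in C$.

Twisting $\mathcal L$ by $\pi^*B$ adds $\deg B$ to both $\mu$ and $\delta$, and does not change $\rho$. We always have $\mu\le\delta(E)$.

### 2.2. Locally trivial syzygies

Assume that $\delta(E)\ge2g$, so that $E$ is globally generated and $H^1(E)=0$. The group $K_{p,q}$ is the homology of the global sections of the complex of sheaves
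$$\wedge^{p+1}V\otimes R_{q-1}\xrightarrow{\partial}\wedge^pV\otimes R_q\xrightarrow{\partial}\wedge^{p-1}V\otimes R_{q+1}.\tag{2.3}$$

**Definition 2.2.** Let $K^\circ_{p,2}\subseteq K_{p,2}$ be the space of classes of cycles which are boundaries locally on $C$.

Consider the subbundle
$$Z_j:=\operatorname{Ker}\big(\wedge^{j-1}V\otimes E\to\wedge^{j-2}V\otimes R_2\big).$$
As $H^1(E)=0$, we have
$$K^\circ_{j-2,2}\cong H^1(Z_j)\cong\operatorname{Hom}(Z_j,K_C)^*,\qquad K_{j-1,1}=H^0(Z_j)/\wedge^jV.\tag{2.4}$$

Locally $V\otimes\mathcal O_C\cong M\oplus E$, and (2.3) is the tensor product of $\wedge^\bullet M$ with the Koszul complex $\wedge^\bullet E\otimes R_\bullet$. Hence there is an exact sequence
$$0\to\wedge^jM\to\wedge^jV\otimes\mathcal O_C\xrightarrow{\partial}Z_j\to\mathcal H_j\to0,\tag{2.5}$$
where $\mathcal H_j$ has a filtration with quotients $\wedge^{j-1-t}M\otimes T_t$ for $t\ge1$.

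A map $\tilde\gamma\colon Z_j\to K_C$ gives an alternating form $\gamma=\tilde\gamma\circ\partial\colon\wedge^jV\to H^0(K_C)$. Since $M_x=V(-x)$, it satisfies
$$\gamma\big(\wedge^jV(-x)\big)\subseteq H^0(K_C(-x))\quad\text{for all }x\in C.\tag{2.6}$$
If $X$ is a scroll, then $K_{j-2,2}^*$ is exactly the space of forms satisfying (2.6). The same holds for $C$ itself with a line bundle of degree at least $2g$.

### 2.3. Syzygies from sections

The following is a version of the construction of Green and Lazarsfeld [Gre, Appendix], [GL88].

**Proposition 2.3.** *If $\delta(E)\ge3g$ and $\delta<\infty$, then $K^\circ_{p,2}\ne0$ for $\delta-2g\le p\le n-1$.*

*Proof.* Let $N$ be the restriction of $\mathcal L$ to a section of degree $\delta$, and let $W\subseteq H^0(N)$ be the image of $V$. It is base point free. As $\deg(N\otimes K_C^{-1})\ge g$, there is a nonzero $s\in H^0(N\otimes K_C^{-1})$. Put $U=W\cap sH^0(K_C)$. Then $\dim W/U\le\delta-2g+1$.

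If $U\ne0$, set $j=\dim W/U+1$ and define
$$\gamma\colon\wedge^jW\to U\otimes\det(W/U)\hookrightarrow H^0(K_C),\qquad w_1\wedge\dots\wedge w_j\mapsto\sum_a(-1)^aw_a\otimes\bigwedge_{b\ne a}\bar w_b .$$
This form is nonzero. It satisfies (2.6) for $W$ wherever $s(x)\ne0$, and so everywhere. If $U=0$, set $j=\dim W$ and take any nonzero $\gamma\colon\wedge^jW\to H^0(K_C)$. Here (2.6) is vacuous.

In both cases $j\le\delta-2g+2$, and $\gamma$ induces a map to $K_C$ from
$$(\wedge^jW\otimes\mathcal O_C)/\wedge^j\operatorname{Ker}(W\otimes\mathcal O_C\to N)\ =\ \operatorname{Ker}(\wedge^{j-1}W\otimes N\to\wedge^{j-2}W\otimes N^2).$$
Composing with restriction to the section, we obtain $\tilde\gamma\colon Z_j\to K_C$ whose form is the nonzero pullback of $\gamma$ to $\wedge^jV$.

Contraction with $\xi\in V^*$ maps $Z_{j+1}$ to $Z_j$, and composing with it replaces $\gamma$ by $\pm\xi\wedge\gamma$. If $j\le n$, this is nonzero for some $\xi$. Repeating, we conclude by (2.4). ∎

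## 3. Symmetric tensors and the Abel–Jacobi map

We now develop the two tools needed for the converse of Proposition 2.3.

Fix $x_0\in C$. Let $\sigma\colon C^m\to C_m$ be the map to the symmetric product, and let $u\colon C_m\to J=\operatorname{Pic}^0(C)$ send $D$ to $\mathcal O_C(D-mx_0)$. We identify $\hat J=\operatorname{Pic}^0(J)$ with $\operatorname{Pic}^0(C)$, so that $\sigma^*u^*\alpha=\alpha^{\boxtimes m}$. For a vector bundle $F$ on $C$, put $F_m=(\sigma_*F^{\boxtimes m})^{\mathfrak S_m}$.

A *symmetric $m$-tensor of $F$* is a global section of $F_m\otimes u^*\mathcal M$ for some vector bundle $\mathcal M$ on $J$. We view it as an invariant section of $F^{\boxtimes m}\otimes\sigma^*u^*\mathcal M$. Replacing $\mathcal M$ by $\mathcal M\otimes U$ gives tensors *with values in* a vector space $U$.

For $e\in F_x^*$, restricting to $\{x\}\times C^{m-1}$ and pairing with $e$ gives a symmetric $(m-1)$-tensor $\iota_e\tau$. These contractions commute, so $\iota_q$ is defined for all $q\in\operatorname{Sym}(F_x^*)$.

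### 3.1. Resultant forms

Here $E$ is any vector bundle on $C$, and $V=H^0(E)$.

**Definition 3.1.** A linear map $\gamma\colon\wedge^jV\to U$ is a *resultant form* if it vanishes on $\wedge^jV(-x)$ for all $x\in C$.

For example, a quotient $E\to N$ of large degree $j+g-1$ gives the resultant form $\wedge^jV\to\det H^0(N)$. The next lemma recovers the number $j+g-1$ from an arbitrary resultant form.

**Lemma 3.2.** *Suppose that $\delta(E)\ge l+2g-1$ with $l\geq 1$, and let $\gamma\colon\wedge^jV\to U$ be a nonzero resultant form.*

(a) *We have $l\le j$.*

(b) *Let $1\le m\le l$. For $(x_1,\dots,x_m)\in C^m$ write $V_a=V(-x_1-\dots-x_a)$. The maps*
$$\bigotimes_{a=1}^mV_{a-1}/V_a\ \otimes\ \wedge^{j-m}V_m\to U,\qquad v_1\otimes\dots\otimes v_m\otimes\omega\mapsto\gamma(v_1\wedge\dots\wedge v_m\wedge\omega)\tag{3.1}$$
*are well defined. They form a symmetric $m$-tensor $\tau_m(\gamma)$ of $F=E^*((j+g-1)x_0)$ with values in $U$.*

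(c) *If $1\le m\le2l-j$, then $\tau_m(\gamma)\ne0$.*

*Proof.* We claim that for every effective divisor $D$ of degree $a$ with $1\le a\le \min\{l,j+1\}$,
$$\gamma\big(\wedge^{a-1}V\wedge\wedge^{j-a+1}V(-D)\big)=0.\tag{3.2}$$
By (2.1) the spaces $V(-D)$ form a vector bundle over $C_a$, so we may assume that $D$ is reduced. Then $V$ is spanned by sections which are nonzero at no more than one point of $D$. Any $a-1$ of these have a common zero in $D$, which proves the claim. If $l>j$, the case $a=j+1$ gives $\gamma=0$. This proves (a).

(b) If $v_a\in V_a$, then the last $j-a+1$ factors in (3.1) lie in $V_a$. So (3.1) is well defined by (3.2). Let $\Delta\subset C^m$ be the sum of the pairwise diagonals, and let $\mathcal V$ be the bundle on $C_m$ with fibres $V(-D)$. As $V_{a-1}/V_a$ is the fibre of $E(-x_1-\dots-x_{a-1})$ at $x_a$, we obtain a bundle map
$$E^{\boxtimes m}(-\Delta)\otimes\sigma^*\wedge^{j-m}\mathcal V\to U\otimes\mathcal O_{C^m}.$$
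Away from $\Delta$, we can choose each $v_a$ vanishing at all $x_b$ with $b\ne a$. This shows that the map transforms by the sign character of $\mathfrak S_m$.

Let $\mathcal O^{[m]}$ be the bundle with fibres $H^0(\mathcal O_D)$. The Vandermonde determinant identifies $\sigma^*\det\mathcal O^{[m]}$ with $\mathcal O(-\Delta)$ twisted by the sign character. We therefore have an invariant section of
$$(E^*)^{\boxtimes m}\otimes\sigma^*\big(\det\mathcal O^{[m]}\otimes\wedge^{j-m}\mathcal V\big)^*.$$

Let $\xi=\mathcal O_{C_m}(x_0+C_{m-1})$, so that $\sigma^*\xi=\mathcal O_C(x_0)^{\boxtimes m}$. By the seesaw principle, the line bundle of the universal divisor on $C\times C_m$ is the product of $\xi$ and the pullback of a Poincaré bundle from $C\times J$. Hence $\mathcal V\otimes\xi$ is pulled back from $J$. The same applies to the bundle with fibres $H^1(\mathcal O_C(-D))$, which has rank $m+g-1$ and the same determinant as $\mathcal O^{[m]}$. Thus
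$$\big(\det\mathcal O^{[m]}\otimes\wedge^{j-m}\mathcal V\big)^*\cong\xi^{(m+g-1)+(j-m)}\otimes u^*\mathcal M$$
for some vector bundle $\mathcal M$ on $J$. This proves (b).

(c) Take $l$ distinct points. There are $j$ sections, each nonzero at no more than one of the points, on whose product $\gamma$ is nonzero. At each of the $l$ points at least one of these sections is nonzero. So there are at least $2l-j$ points at which exactly one is nonzero. Taking $x_1,\dots,x_m$ among these, we see that (3.1) is nonzero. ∎

### 3.2. A Nullstellensatz for symmetric tensors

For $\mathcal A\in D^b(J)$, let $\hat{\mathcal A}\in D^b(\hat J)$ be the Fourier–Mukai transform. Its derived fibre at $\alpha$ is $R\Gamma(\mathcal A\otimes\alpha)$. By [Muk, Theorem 2.2], we have $\mathcal A\cong(-1)^*R\Psi(\hat{\mathcal A})[g]$, where $\Psi$ is the left exact transform in the opposite direction. Consequently,
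$$\mathcal H^0(\mathcal A)\cong(-1)^*\Psi\big(\mathcal H^g(\hat{\mathcal A})\big)\quad\text{if }\mathcal H^s(\hat{\mathcal A})=0\text{ for }s<g.\tag{3.3}$$
In particular, $\mathcal H^0(\mathcal A)=0$ if $H^s(J,\mathcal A\otimes\alpha)=0$ for all $s\le g$ and all $\alpha$.

**Proposition 3.3.** *Let $F$ be a vector bundle and let $y_1,\dots,y_\nu$ be points of $C$. For each $k$, let $\mathfrak a_k\subset\operatorname{Sym}(F_{y_k}^*)$ be a proper homogeneous ideal whose quotient ring has regularity at most $\rho$. Suppose that $F$ has a nonzero symmetric $m$-tensor annihilated by every $\mathfrak a_k$, where*
$$m>g+\rho\nu .$$
*Then for some $\alpha\in\operatorname{Pic}^0(C)$ there is a nonzero $\phi\in H^0(F\otimes\alpha)$ such that $\phi(y_k)$ is a zero of $\mathfrak a_k$ for all $k$.*

*Proof.* Suppose that there is no such $\phi$. Let $A=\bigotimes_k\operatorname{Sym}(F^*_{y_k})$, graded by $\mathbb Z^\nu$. Let $P_\bullet$ be the tensor product of the minimal free resolutions of the rings $\operatorname{Sym}(F^*_{y_k})/\mathfrak a_k$. Then $P_0=A$, and $P_s$ is a sum of modules $A(-\mathbf a)$ with $|\mathbf a|\le s+\rho\nu$.

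For $\mathbf a\in\mathbb N^\nu$, let $F_m^{\mathbf a}$ be the direct image of $F_{m-|\mathbf a|}$ under the embedding $D\mapsto D+\sum a_ky_k$, or zero if $|\mathbf a|>m$. Contraction makes $\bigoplus_{\mathbf a}F_m^{\mathbf a}$ a graded $A$-module in coherent sheaves on $C_m$. Replace each $A(-\mathbf a)$ in $P_s$ by $F_m^{\mathbf a}$, and transpose the differentials. This gives a complex $\mathcal C^\bullet$ in degrees $s\ge0$, where $\mathcal H^0(\mathcal C^\bullet)$ is the subsheaf of $F_m$ annihilated by all $\mathfrak a_k$. By hypothesis and the projection formula,
$$\mathcal H^0(Ru_*\mathcal C^\bullet)=u_*\mathcal H^0(\mathcal C^\bullet)\ne0.\tag{3.4}$$

Fix $\alpha$, trivialise it at the $y_k$, and consider the spectral sequence $E_1^{s,t}=H^t(\mathcal C^s\otimes u^*\alpha)$. Put $S=\operatorname{Sym}H^0(F\otimes\alpha)^*$. Evaluation at the $y_k$ makes $S$ an $A$-algebra. By the Künneth formula,
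$$H^t(F_m^{\mathbf a}\otimes u^*\alpha)^*\cong S_{m-|\mathbf a|-t}\otimes\wedge^tH^1(F\otimes\alpha)^*,$$
and contraction is dual to multiplication in $S$. Therefore
$$(E_2^{s,t})^*\cong H_s(P_\bullet\otimes_AS)_{m-t}\otimes\wedge^tH^1(F\otimes\alpha)^*.$$

The complex $P_\bullet$ is locally split exact away from the common zeros of the $\mathfrak a_k$. Since there is no $\phi$ as in the statement, $P_\bullet\otimes_AS$ is exact away from the origin of $\operatorname{Spec}S$. Let $b=\dim S$, and take local cohomology at the origin $\mathfrak m$. We find that $H_s(P_\bullet\otimes_AS)$ is a subquotient of $H^b_{\mathfrak m}(P_{s+b}\otimes_AS)$. The latter vanishes in degrees above $(s+b+\rho\nu)-b=s+\rho\nu$.

Hence $E_2^{s,t}=0$ unless $s+t\ge m-\rho\nu>g$. So the hypercohomology of $\mathcal C^\bullet\otimes u^*\alpha$ vanishes in degrees at most $g$, for all $\alpha$. By (3.3), this contradicts (3.4). ∎

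## 4. Sections from syzygies

Throughout this section, we assume that the general fibre of $\pi$ is cut out set-theoretically by quadrics. We fix an integer $h\ge\mu$ such that
$$\mu\ \ge\ 5g-1+\rho+(2\rho+1)(h-\mu).\tag{4.1}$$
For a fixed value of $h-\mu$, this holds after twisting $\mathcal L$ by any line bundle of large degree on $C$.

**Theorem 4.1.** *Under these assumptions, let $0\le p\le h-2g$. Then $K^\circ_{p,2}\ne0$ if and only if $\pi$ has a section of degree at most $2g+p$.*

We write $c=h-\mu$, and fix $j$ with $2\le j\le h-2g+2$. For an effective divisor $D$, let $Z_{j,D}\subseteq Z_j$ and $\mathcal H_{j,D}$ be the sheaves of §2.2 for the polarisation $\mathcal L(-\pi^*D)$.

### 4.1. Two lemmas

**Lemma 4.2.** *Let $\tilde\gamma\colon Z_j\to K_C$ have form $\gamma$, and let $\deg D\le g$. If $\gamma$ vanishes on $\wedge^jV(-D)$, then $\tilde\gamma$ vanishes on $Z_{j,D}$.*

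*Proof.* By (2.5), it suffices to show that $\operatorname{Hom}(\mathcal H_{j,D},K_C)=0$. For a scroll, $\mathcal H_{j,D}=0$. Otherwise $\rho\ge1$, so $\mu\ge5g+3c$. Put $\mu'=\mu-g\ge4g$. Then
$$j-2\le\mu+c-2g\le\tfrac43(\mu'-g).$$
By (2.2), each quotient $\wedge^{j-1-t}M_{E(-D)}\otimes T_t(-(t+1)D)$ in the filtration of $\mathcal H_{j,D}$ has minimal slope at least
$$2\mu'-(j-2)\frac{\mu'}{\mu'-g}\ \ge\ \tfrac23\mu'\ >\ 2g-2.\qquad∎$$

The next lemma is where the equations of the fibres enter.

**Lemma 4.3.** *Consider any polarised fibration with $\delta(E)\ge2g+1$. Suppose that $\tilde\gamma\colon Z_j\to K_C$ vanishes on $Z_{j,x}$ for a point $x$ with local parameter $z$. Choose $v_a\in V$ and $w_a\in V(-x)$ such that $v_a(x)=(w_a/z)(x)=e_a$, where $e_1,\dots,e_r$ is a basis of $E_x$. Let $q=\sum q_{ab}\,e_a\otimes e_b$ be an element of $I_x$, written as a symmetric tensor. Then for all $\omega\in\wedge^{j-2}V(-2x)$,*
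$$\gamma\Big(\sum q_{ab}\,v_b\wedge w_a\wedge\omega\Big)\in H^0(K_C(-x)).$$

*Proof.* Both $(v_b)$ and $(w_a/z)$ are frames of $E$ near $x$. Extend $q$ to a local section $\tilde q=\sum\tilde q_{ab}\,(w_a/z)\otimes v_b$ of $I$. The fibre of $M_{E(-x)}$ at $x$ is $V(-2x)$, so $\omega$ extends to a local section $\tilde\omega$ of $\wedge^{j-2}M_{E(-x)}$. Set
$$\zeta=\sum\tilde q_{ab}\,(w_a\wedge\tilde\omega)\otimes v_b .$$
Since $\partial\tilde\omega=0$, the boundary $\partial\zeta$ is the image of $\tilde\omega\otimes z\tilde q$ in $\wedge^{j-2}V\otimes R_2$. This is zero, so $\zeta$ is a local section of $Z_j$. Moreover $z\zeta$ lies in $Z_{j,x}$, and therefore $\tilde\gamma(\zeta)=0$. Finally, $\zeta$ and $\partial(\sum q_{ab}\,v_b\wedge w_a\wedge\omega)$ have the same value at $x$ in the subbundle $Z_j$. ∎

### 4.2. Construction of a section

**Proposition 4.4.** *Let $\tilde\gamma\colon Z_j\to K_C$ be nonzero. Then there is an effective divisor $D$, of degree $i$ with $0\le i\le g-1$, such that $\gamma$ is nonzero on $\wedge^jV(-D)$ and*
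$$\delta\le j+g-1+i .$$

*Proof.* **Step 1: a resultant form.** Write $U_D=\gamma(\wedge^jV(-D))\subseteq H^0(K_C)$. By Lemma 4.2, $U_0\ne0$. Start with $D=0$. If $U_{D+x}\ne0$ for some $x$, then this holds for general $x$. By (2.6), $U_{D+x}$ is then a proper subspace of $U_D$ for general $x$, and we replace $D$ by $D+x$.

The process ends with a divisor $D$ of some degree $i$ such that
$$1\le\dim U_D\le g-i,\qquad U_{D+x}=0\quad\text{for all }x.$$
So $\gamma$ restricts to a nonzero resultant form $\gamma_D$ of $E(-D)$. By Lemma 4.2, $\tilde\gamma$ vanishes on every $Z_{j,D+x}$.

**Step 2: a symmetric tensor.** Set
$$l=\lceil\mu\rceil-i-2g+1,\qquad\nu=\lfloor2c\rfloor+1,\qquad m=g+1+\rho\nu+2(g-1-i).$$
Then $\delta(E(-D))\ge l+2g-1$. Since $j\le\mu+c-2g+2$, inequality (4.1) gives
$$2l-j-m\ \ge\ \mu-c-5g+1-\rho(2c+1)\ \ge\ 0 .$$
By Lemma 3.2, $\tau=\tau_m(\gamma_D)$ is a nonzero symmetric $m$-tensor of
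$$F=E^*\big(D+(j+g-1)x_0\big)$$
with values in $U=U_D$.

Up to scalars, we may regard $I_x$ as a subspace of $\operatorname{Sym}^2F_x^*$. Evaluate (3.1) at a point with $x_1=x_2=x$, and apply Lemma 4.3 to $\mathcal L(-\pi^*D)$. This gives:
$$\text{for all }x\in C\text{ and }q\in I_x,\text{ the tensor }\iota_q\tau\text{ has values in }U\cap H^0(K_C(-x)).\tag{4.2}$$

**Step 3: annihilation by quadrics.** Suppose that for infinitely many $x$ there is a $q\in I_x$ with $\iota_q\tau\ne0$. Choose such an $x$ which is not a base point of $U$. Replace $\tau$ by $\iota_q\tau$, and $U$ by $U\cap H^0(K_C(-x))$. As contractions commute, (4.2) still holds.

Each replacement lowers $\dim U$, so there are at most $g-1-i$ of them, and each uses two variables. We arrive at a nonzero symmetric tensor of $F$ in at least $g+1+\rho\nu$ variables, which is annihilated by $I_x$ for all but finitely many $x$.

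**Step 4: the section.** Apply Proposition 3.3 with $\nu$ general points $y_k$ and $\mathfrak a_k=(I_{y_k})$. We obtain a line bundle $N$ of degree $j+g-1$ and a nonzero map $\phi\colon E(-D)\to N$ such that the induced map $I(-2D)\to N^2$ vanishes at every $y_k$. If this map were nonzero, its number of zeros would be at most
$$2(j+g-1)-2(\mu-i)\ \le\ 2(h-\mu)\ <\ \nu .$$
So it is zero. The section of $\mathbb PE^*$ defined by the image of $\phi$ therefore lies in $X$. Its $\mathcal L$-degree is at most $j+g-1+i$. ∎

*Proof of Theorem 4.1.* If $K^\circ_{p,2}\ne0$, then (2.4) and Proposition 4.4 with $j=p+2$ give $\delta\le2g+p$.

Conversely, (2.1) gives $n+1\ge2(\mu-2g+1)$, and (4.1) gives $h\le2\mu-5g+1$. Hence $p\le h-2g\le n-1$, and Proposition 2.3 applies. ∎

## 5. The Segre invariant and property $N_p$

We now specialise to fibrations whose fibres have only linear syzygies.

### 5.1. Fibrations of minimal degree

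**Definition 5.1.** A polarised fibration is *of minimal degree* if $R^i\pi_*\mathcal L^{1-i}=0$ for all $i>0$.

Scrolls and flat families of quadric hypersurfaces are examples. So is any smooth surface with rational general fibre, with any $\pi$-ample line bundle. Indeed, here $R^1\pi_*\mathcal O_X=0$, and $\pi$-ample bundles are $\pi$-very ample by [Lip, Theorem 12.1]. In all these cases $\delta<\infty$ by Tsen's theorem.

**Theorem 5.2.** *Let $(X,\mathcal L)$ be a fibration of minimal degree with*
$$4\mu-3\delta\ge5g .$$
*Then $\mathcal L$ is very ample, $K_{p,q}=0$ for $q\ge3$, and*
$$K_{p,2}\ne0\iff\delta-2g\le p\le n-1 .$$
*In particular, $N_p$ holds if and only if $\delta\ge2g+1+p$.*

Twisting by $\pi^*B$ adds $\deg B$ to $4\mu-3\delta$. So the theorem applies to each of the above examples for all $B$ of large degree.

*Proof.* We have $\delta(E)\geq\mu\ge5g$, so $\mathcal L$ is very ample by (2.1).

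By Castelnuovo–Mumford regularity, $R^i\pi_*\mathcal L^{q-i}=0$ for $i,q\ge1$. Pushing forward the exact Koszul complex of $\pi^*E\to\mathcal L$, we find that $\wedge^\bullet E\otimes R_\bullet$ is exact at every term $\wedge^tE\otimes R_q$ with $q\ge2$. This has three consequences.

- The map $\operatorname{Sym}^{q-1}V\otimes E\to R_q$ is surjective, so $H^1(R_q)=0$ for $q\ge1$.
- The general fibre is cut out by quadrics, and $\rho\le1$.
- The complex (2.3) is exact for $q\ge2$. In particular $K_{p,2}=K^\circ_{p,2}$.

For $q\ge3$, the group $K_{p,q}$ therefore embeds in $H^1$ of the image of $\wedge^{p+2}V\otimes R_{q-2}$, which is zero.

Inequality (4.1) holds with $h=\delta$. Hence $K_{p,2}=0$ for $p<\delta-2g$ by Theorem 4.1, and $K_{p,2}\ne0$ for $\delta-2g\le p\le n-1$ by Proposition 2.3. The latter range is nonempty, by the proof of Theorem 4.1. Finally, $Z_j=0$ for $j>\dim V$, so $K_{p,2}=0$ for $p\ge n$. ∎

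### 5.2. Scrolls and their secant loci

Let $X=\mathbb PE^*$, where $E$ has rank $r\ge2$ and degree $d$. The Segre invariant of $E^*$ is $s_1(E^*)=r\delta-d$. Following [Hit], whose $E$ is our $E^*$, let $Q^{e-1}_e$ be the locus of subsheaves $E'\subset E$ of colength $e$ with $h^0(E')>h^0(E)-e$.

**Corollary 5.3.** *Suppose that $\delta\ge5g$. For $p\ge0$, the following are equivalent.*

(1) *The scroll $X$ has property $N_p$.*

(2) *$d+s_1(E^*)>r(2g+p)$.*

(3) *The secant locus $Q^{p+1}_{p+2}$ is empty.*

*Proof.* Here $\mu=\delta$, so (1) and (2) are equivalent by Theorem 5.2.

The equivalence of (2) and (3) is essentially [Hit, Theorem 7.4], and can be seen as follows. As $H^1(E)=0$, a subsheaf $E'$ of colength $e$ belongs to $Q^{e-1}_e$ exactly when it has a nonzero map to $K_C$. Such a map extends to $E\to K_C(D)$ with $\deg D=e$, so $\delta\le2g-2+e$. Conversely, a quotient of degree $\delta$ contains $K_C$ as a subsheaf. The preimage of $K_C$ has colength $\delta-2g+2$ in $E$, and all its subsheaves of full rank map nontrivially to $K_C$. ∎

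For $g\ge2$, a general stable bundle has $\delta=\lceil(d+(r-1)(g-1))/r\rceil$, by Hirschowitz's theorem ([Hir]; see [Hit, Theorem 7.2]). We obtain:

**Corollary 5.4.** *Let $C$ be any curve of genus $g\ge2$, and let $E$ be a general stable bundle of rank $r\ge2$ and degree $d\ge5rg$. Then $\mathbb PE^*$ has property $N_p$ if and only if $d\ge r(g+1+p)+g$.*

**Example 5.5.** In contrast to the case of curves, the condition $\delta\ge2g+1+p$ alone does not imply $N_p$. Let $C$ be hyperelliptic of genus $g\ge2$, with pencil $A$. Let $E$ be general of rank two and degree $3g+2$. Then $\delta=2g+1$ and $\dim V=g+4$.

As $h^0(E\otimes A^{-1})\ge g$, the scroll lies on the $\binom g2$ independent minors of a $2\times g$ matrix of linear forms. So $\operatorname{Sym}^2V\to H^0(\operatorname{Sym}^2E)$ has rank at most $\binom{g+5}2-\binom g2=5g+10$. This is less than $\chi(\operatorname{Sym}^2E)=6g+9$, so $N_0$ fails.

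### 5.3. Ruled surfaces

**Corollary 5.6.** *Let $X$ be a geometrically ruled surface over $C$, with fibre $f$, minimal section $C_0$ and $e=-C_0^2$. Let $\mathcal L\equiv aC_0+bf$, where $a\ge1$ and $b\ge a|e|+5g$. Then $\mathcal L$ has property $N_p$ if and only if $b-ae\ge2g+1+p$.*

*Proof.* We have $\delta=b-ae$. The bundles $E$ and $R_2$ come from representations of $\mathrm{GL}_2\times\mathbb C^*$. By complete reducibility, $T_t$ is a direct summand of $E^{\otimes(t+1)}$, so $\mu\ge\mu^-(E)$. Now $\mu^-(E)$ equals $b-ae$ if $e\ge0$, and $b-ae/2$ if $e<0$. In both cases $4\mu-3\delta\ge b-a|e|$, and Theorem 5.2 applies. ∎

## 6. The linear strand

Write $k=\operatorname{gon}(C)$, and recall that $k\le(g+3)/2$. We use the gonality theorem in the following form [NP, Theorem 1.1], which is classical for $g=1$:
$$K_{p,1}(C,N)=0\quad\text{if }\deg N\ge2g+k\text{ and }p\ge h^0(N)-k.\tag{6.1}$$

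**Theorem 6.1.** *We have $K_{p,1}\ne0$ if and only if $1\le p\le n-rk$ in each of the following cases.*

(a) *$X$ is a scroll with $\delta\ge4g+k+2$; for example, with $\delta\ge5g+3$.*

(b) *$(X,\mathcal L_0)$ is any polarised fibration, and $\mathcal L=\mathcal L_0\otimes\pi^*B$ with $\deg B\gg0$.*

*Proof.* Let $A$ be a pencil of degree $k$. Multiplication $H^0(A)\otimes H^0(E\otimes A^{-1})\to V$ defines a rational normal scroll of codimension $n-rk$ containing $X$. Its linear syzygies inject into those of $X$. This gives the nonvanishing.

Once the linear strand stops, it remains zero. So it suffices to show that $K_{j-1,1}=0$ for $j=n+2-rk$.

(a) Take a line bundle $N$ of degree $d_0=2g+k+2$, and note that $d_0\ge4k-2$. By (2.1), $E\otimes N^{-1}$ is globally generated. Hence there is an exact sequence of bundles
$$0\to N^{\oplus(r-1)}\to E\to N'\to0,\qquad\deg N'\ge\delta\ge d_0 .$$
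Scale the extension class to zero. Throughout this family $H^1(E)=H^1(\operatorname{Sym}^2E)=0$, so $\dim K_{j-1,1}$ is upper semicontinuous. We may therefore assume that $E=\bigoplus N_i$ with $\deg N_i\ge d_0$.

By (2.4) and (2.5), we must show that $H^1(\wedge^jM)\to\wedge^jV\otimes H^1(\mathcal O_C)$ is injective. Write $V_i=H^0(N_i)$ and $M_i=M_{N_i}$. The map is a direct sum of the corresponding maps for the bundles $\bigotimes_i\wedge^{j_i}M_i$ with $\sum j_i=j$.

Fix a nonzero summand, and put $s_i=\dim V_i-j_i\ge1$. Then $\sum s_i=rk-1$. Order the indices so that $s_1\le\dots\le s_r$. Then $s_1+\dots+s_t<tk$ for all $t$. Set $\mathcal N_t=\bigotimes_{i\le t}\wedge^{j_i}M_i$. As $s_1<k$, the map $H^1(\mathcal N_1)\to\wedge^{j_1}V_1\otimes H^1(\mathcal O_C)$ is injective by (6.1).

It remains to show that each map $H^1(\mathcal N_{t+1})\to H^1(\mathcal N_t)\otimes\wedge^{j_{t+1}}V_{t+1}$ is injective. We have
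$$\wedge^{j_i}M_i\cong\wedge^{s_i-1}M_i^*\otimes N_i^{-1},\qquad(\wedge^{j_i}V_i\otimes\mathcal O_C)/\wedge^{j_i}M_i\cong\wedge^{s_i}M_i^* .$$
So the kernel is a quotient of $H^0(\mathcal N_t\otimes\wedge^{s_{t+1}}M_{t+1}^*)$. By (2.2), this bundle has maximal slope at most
$$-td_0+2(s_1+\dots+s_{t+1}-t)\ <\ -td_0+2(t+1)k-2t\ \le\ t(4k-2-d_0)\ \le\ 0 .$$
Hence it has no sections.

(b) By (2.5) and part (a) for the scroll $\mathbb PE^*$, it suffices to show that $H^0(\mathcal H_j)=0$. The section ring of the generic fibre has depth at least two over a polynomial ring in $r$ variables. So $T_t=0$ for $t>r-2$.

The quotients in the filtration of $\mathcal H_j$ are
$$\wedge^{j-1-t}M\otimes T_t\ \cong\ \wedge^{rk-r+t}M^*\otimes(\det E)^{-1}\otimes T_t .$$
By (2.2), the maximal slope of this bundle is at most $(t+1-r)\deg B$ plus a constant independent of $B$. This is negative for $\deg B\gg0$. ∎

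Theorems 5.2 and 6.1 together prove (1.2).

## 7. Enumeration of minimal sections

In this final section we compute the first nonzero group in weight two. Let $E_0$ have rank $r\ge2$. Assume that its Quot scheme of line bundle quotients of least degree is reduced and consists of $\kappa$ points. We consider $E=E_0\otimes B$ with $\deg B\gg0$. Its minimal quotients give exact sequences
$$0\to G_i\to E\xrightarrow{\phi_i}N_i\to0,\qquad1\le i\le\kappa,$$
where $\deg N_i=\delta$ and $\operatorname{Hom}(G_i,N_i)=0$.

**Theorem 7.1.** *For $\deg B\gg0$, restriction to the minimal sections is an isomorphism*
$$K_{\delta-2g,2}(\mathbb PE^*,\mathcal O(1))\ \xrightarrow{\ \sim\ }\ \bigoplus_{i=1}^\kappa K_{\delta-2g,2}(C,N_i).$$
*If $C$ is nonhyperelliptic of genus $g\ge3$, this space has dimension $\kappa\binom{\delta-2g+1}{g-1}$.*

### 7.1. Resultant forms of least degree

Put $F=E^*(\delta x_0)$ and $\alpha_i=N_i(-\delta x_0)$. Then $\phi_i\in H^0(F\otimes\alpha_i)$, and $\phi_i^{\boxtimes m}$ defines a nonzero map $\alpha_i^{-1}\to u_*F_m$ on $J$.

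**Lemma 7.2.** *For $m>g$, these maps give an isomorphism $\bigoplus_i\alpha_i^{-1}\cong u_*F_m$.*

*Proof.* A nonzero map from $E$ to a line bundle of degree $\delta$ is surjective. As there are finitely many such quotients, the $\alpha_i$ are distinct, $h^0(F\otimes\alpha_i)=1$, and $h^0(F\otimes\alpha)=0$ for all other $\alpha$.

Since $\operatorname{Hom}(G_i,N_i)=0$, cup product with $\phi_i$ is an injection $H^1(\mathcal O_C)\to H^1(F\otimes\alpha_i)$. So near $\alpha_i$, the family of complexes $R\Gamma(F\otimes\alpha)$ is represented by a map $\mathcal O\to\mathcal O^{\oplus b}$ of the form $(z_1,\dots,z_g,0,\dots,0)$. Here $z_1,\dots,z_g$ are local parameters on $\hat J$.

By the Künneth formula, the Fourier–Mukai transform of $Ru_*F_m$ is the $m$th symmetric power of this family. Near $\alpha_i$ it is the Koszul complex $\mathcal O\to\mathcal O^{\oplus b}\to\dots\to\wedge^m\mathcal O^{\oplus b}$. Elsewhere it is concentrated in degree $m$. Its cohomology thus vanishes below degree $g$, and in degree $g$ it is the sum of the residue fields at the $\alpha_i$.

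By (3.3), $u_*F_m$ is a sum of $\kappa$ line bundles in $\operatorname{Pic}^0(J)$. The $\kappa$ distinct bundles $\alpha_i^{-1}$ map nontrivially to it, so they are its summands. ∎

**Lemma 7.3.** *Let $j=\delta-g+1$. For $\deg B\gg0$, the forms $\beta_i\colon\wedge^jV\to\det H^0(N_i)\cong\mathbb C$ are a basis of the resultant forms $\wedge^jV\to\mathbb C$.*

*Proof.* Let $\beta$ be a resultant form, and let $e\in E_x$ have a lift $v\in V$. Let $\iota_e\beta$ be the restriction of $\beta(v\wedge\cdot)$ to $\wedge^{j-1}V(-x)$. This is independent of $v$. It is a resultant form of $E(-x)$: for $y\ne x$ we can choose $v\in V(-y)$, and the case $y=x$ follows by continuity. Up to a nonzero scalar, $\iota_e\beta_i$ is $\phi_i(e)$ times the form $\beta_i$ of $E(-x)$.

Choose distinct general points $y_a$ and vectors $e_a\in E_{y_a}$ such that $\phi_i(e_a)=0$ exactly when $i=a$. Put $\Pi_i=\prod_{a\ne i}\iota_{e_a}$. Then $\Pi_i\beta_a\ne0$ exactly when $i=a$. So the $\beta_i$ are independent.

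Set $m=g+\kappa$. By Lemma 7.2, $\tau_m(\beta)=\sum\phi_i^{\boxtimes m}\otimes u^*c_i$ for sections $c_i$ of vector bundles on $J$. Formula (3.1) at distinct points shows that contracting $\beta$ corresponds to contracting $\tau_m(\beta)$. For $\deg B\gg0$, Lemma 3.2(c) with $l=j-g$ shows that $\beta$ is zero if its tensor is zero. The same holds for its contractions at up to $\kappa$ distinct points. We deduce:

(i) If $\Pi_i\beta=0$ for all $i$, then every $c_i$ is zero, so $\beta=0$.

(ii) We have $\iota_e\Pi_i\beta=0$ for general $x$ and all $e\in(G_i)_x$.

By (i), it suffices to show that $\Pi_i\beta$ is a multiple of $\Pi_i\beta_i$. By (ii), after changing $B$ and dropping the index $i$, we must prove the following. *If $\iota_e\beta=0$ for general $x$ and all $e\in G_x$, then $\beta$ factors through $\det H^0(N)$.*

Suppose not. Let $t\ge1$ be maximal such that $\beta$ is nonzero on $\wedge^tH^0(G)\wedge\wedge^{j-t}V$. Then $\beta$ induces a nonzero form on $\wedge^tH^0(G)\otimes\wedge^{j-t}H^0(N)$. Take general points $x_1,\dots,x_j$ and a basis $s_1,\dots,s_j$ of $H^0(N)$ with $s_a(x_b)=0$ for $a\ne b$. After renumbering, the form
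$$\beta'=\beta(\,\cdot\otimes s_{t+1}\wedge\dots\wedge s_j)$$
on $\wedge^tH^0(G)$ is nonzero.

For $a\le t$, the sections $s_{t+1},\dots,s_j$ lift to $V(-x_a)$. So $\beta'$ vanishes on $H^0(G)\wedge\wedge^{t-1}H^0(G(-x_a))$. Put $t'=\lfloor t/2\rfloor+1\le t$. As $t'\le j/2+1$ and $\deg B\gg0$, the space $H^0(G)$ is spanned by sections which are nonzero at no more than one of $x_1,\dots,x_{t'}$, by (2.1). A product of such sections on which $\beta'$ is nonzero needs at least two factors for each of these points. Hence $t\ge2t'$, a contradiction. ∎

### 7.2. Proof of Theorem 7.1

Now put $j=\delta-2g+2$. By §2.2, we must show that each form $\gamma\colon\wedge^jV\to H^0(K_C)$ satisfying (2.6) is uniquely a sum of pullbacks of forms $\gamma_i\colon\wedge^jH^0(N_i)\to H^0(K_C)$ satisfying (2.6).

Let $\mathcal V$ and $\mathcal V_i$ be the bundles on $C_{g-1}$ with fibres $V(-D)$ and $H^0(N_i(-D))$. The latter has rank $j$. For general $D$ and $x$ we have $H^0(K_C(-D-x))=0$. By (2.6) and continuity, $\gamma$ restricts to a resultant form of $E(-D)$ for every $D\in C_{g-1}$. By Lemma 7.3, the map $\wedge^j\mathcal V\to\bigoplus_i\det\mathcal V_i$ is surjective, and $\gamma$ factors through it by unique maps
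$$c_i\colon\det\mathcal V_i\to H^0(K_C)\otimes\mathcal O_{C_{g-1}}.$$

For a line bundle $N$, let $N^{[e]}$ be the bundle on $C_e$ with fibres $H^0(N|_D)$. We use the standard identity $H^0(C_e,\det N^{[e]})=\wedge^eH^0(N)$; see [NP, §2]. It gives
$$H^0(\det\mathcal V_i^*)=\wedge^{g-1}H^0(N_i)\otimes\det H^0(N_i)^*=\wedge^jH^0(N_i)^*.$$
So $c_i$ is the restriction of a unique form $\gamma_i\colon\wedge^jH^0(N_i)\to H^0(K_C)$.

If $x\in D$, then $c_i(D)$ takes values in $H^0(K_C(-x))$, by (2.6) and the surjectivity above. By the same identity on $C_{g-2}$, the lines $\wedge^jH^0(N_i(-D))$ with $x\in D$ span $\wedge^jH^0(N_i(-x))$. (For $g=1$ the latter space is zero.) Hence $\gamma_i$ satisfies (2.6).

The difference $\gamma-\sum\gamma_i$ vanishes on $\wedge^jV(-D)$ for all $D\in C_{g-1}$. If it were nonzero, Proposition 4.4 with $h=\delta$ would give a divisor $D$ of degree $i\le g-1$ on which it is nonzero, with $\delta\le j+g-1+i$. This forces $i=g-1$, a contradiction. The isomorphism follows.

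The argument also identifies $K_{\delta-2g,2}(C,N_i)^*$ with the space of maps from $\det\mathcal V_i$ to the kernel of $H^0(K_C)\otimes\mathcal O\to K_C^{[g-1]}$. If $C$ is nonhyperelliptic, this evaluation map is surjective in codimension one by Martens' theorem [ACGH, §IV.5]. Its kernel is then $(\det K_C^{[g-1]})^{-1}$. So the space in question is
$$H^0\big(\det N_i^{[g-1]}\otimes(\det K_C^{[g-1]})^{-1}\big)=\operatorname{Sym}^{g-1}H^0(N_i\otimes K_C^{-1}).$$
As $h^0(N_i\otimes K_C^{-1})=\delta-3g+3$, it has dimension $\binom{\delta-2g+1}{g-1}$. ∎

If $E_0$ is a general stable bundle and $r$ divides $\deg E_0+(r-1)(g-1)$, then its minimal quotients form a reduced scheme of $r^g$ points [Oxb], [Hol]. We conclude:

**Corollary 7.4.** *Let $C$ be nonhyperelliptic of genus $g\ge3$, and let $E_0$ be as in the previous paragraph. For $\deg B\gg0$, the first nonzero Betti number of weight two of the scroll $\mathbb P(E_0\otimes B)^*$ occurs at $p=\delta-2g$, and equals*
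$$r^g\binom{p+1}{g-1}.$$

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, *Geometry of algebraic curves I*, Springer, 1985.

[But] D. C. Butler, Normal generation of vector bundles over a curve, *J. Differential Geom.* 39 (1994), 1–34.

[EL] L. Ein and R. Lazarsfeld, The gonality conjecture on syzygies of algebraic curves of large degree, *Publ. Math. IHÉS* 122 (2015), 301–313.

[GL86] M. Green and R. Lazarsfeld, On the projective normality of complete linear series on an algebraic curve, *Invent. Math.* 83 (1986), 73–90.

[GL88] M. Green and R. Lazarsfeld, Some results on the syzygies of finite sets and algebraic curves, *Compositio Math.* 67 (1988), 301–314.

[GP] F. J. Gallego and B. P. Purnaprajna, Higher syzygies of elliptic ruled surfaces, *J. Algebra* 186 (1996), 626–659.

[Gre] M. Green, Koszul cohomology and the geometry of projective varieties, *J. Differential Geom.* 19 (1984), 125–171.

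[Hac] C. Hacon, A derived category approach to generic vanishing, *J. Reine Angew. Math.* 575 (2004), 173–187.

[Hir] A. Hirschowitz, Problèmes de Brill–Noether en rang supérieur, *C. R. Acad. Sci. Paris Sér. I* 307 (1988), 153–156.

[Hit] G. H. Hitching, Secant loci of scrolls over curves, arXiv preprint, 2023.

[Hol] Y. Holla, Counting maximal subbundles via Gromov–Witten invariants, *Math. Ann.* 328 (2004), 121–133.

[Lip] J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, *Publ. Math. IHÉS* 36 (1969), 195–279.

[Muk] S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, *Nagoya Math. J.* 81 (1981), 153–175.

[NP] W. Niu and J. Park, Effective gonality theorem on weight-one syzygies of algebraic curves, arXiv:2405.13446, to appear in *Duke Math. J.*

[Oxb] W. M. Oxbury, Varieties of maximal line subbundles, *Math. Proc. Cambridge Philos. Soc.* 129 (2000), 9–18.

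[Par1] E. Park, On higher syzygies of ruled varieties over a curve, arXiv:math/0401027.

[Par2] E. Park, On higher syzygies of ruled surfaces, *Trans. Amer. Math. Soc.* 358 (2006), 3733–3749.

[Voi] C. Voisin, Green's generic syzygy conjecture for curves of even genus lying on a K3 surface, *J. Eur. Math. Soc.* 4 (2002), 363–404.
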